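\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lbar}{{\overline{\mathcal L}}}
\newcommand{\Mbar}{{\overline{\mathcal M}}}
\newcommand{\Nbar}{{\overline{\mathcal N}}}
\newcommand{\Abar}{{\overline{\mathcal A}}}
\newcommand{\Hbar}{{\overline{\mathcal H}}}
\newcommand{\Pn}{\mathbf P_n}
\newcommand{\Bp}{\mathbf B_+}
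\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sz}{size}

\title{The proportion of reducible divisors in the arithmetic Bertini theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lbar$ be an ample hermitian line bundle on a projective arithmetic variety $\cX$ of dimension $d\geq 2$. Charles proved that the proportion of effective sections of $\Lbar^{\otimes n}$ with reducible divisor tends to $0$. We show that it equals $\exp(-(h+o(1))n^{d-1}/(d-1)!)$, where $h$ is the least height of a prime divisor of $\cX$. We also find the exact exponent for schemes mapping to $\cX$, with no auxiliary condition on the sections, and we show that, up to a negligible set, reducibility is caused by finitely many subvarieties.

The result on $\cX$ extends to all big line bundles with continuous metrics, away from the augmented base locus, with restricted volumes in place of heights.
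\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hypersurface sections over fields}
Over an infinite field, a general hyperplane section of an irreducible projective variety of dimension at least $2$ is irreducible. Over a finite field there may be no such section. Poonen \cite{Poonen} found that a good substitute for genericity is density among hypersurfaces of growing degree. Charles and Poonen \cite{CP} proved that irreducible sections have density $1$, and extended this to schemes mapping to projective space.

\subsection{The arithmetic case}
Let $\cX$ be a projective arithmetic variety of dimension $d$ and let $\Lbar$ be a hermitian line bundle on $\cX$. Write
$$H_n=H^0_{Ar}(\cX,\Lbar^{\otimes n})$$
for the finite set of sections of $\mathcal L^{\otimes n}$ with sup norm at most $1$, and $\Pn$ for the uniform probability measure on $H_n$.

Let $\cY$ be an integral scheme of finite type over $\Z$, let $f:\cY\to\cX$ be a morphism, and let $\cX'$ be the reduced closure of $f(\cY)$. We call $f$ \emph{admissible} if $\cY\to\cX'$ is generically smooth and $m=\dim\cX'$ is at least $2$. If $f^*\sigma\neq0$, let $\dv(f^*\sigma)_{horiz}$ be the Weil divisor of $f^*\sigma$ with the components that map to closed points removed. A Weil divisor is \emph{irreducible} if it has exactly one component, of multiplicity $1$. We study the sets
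$$R_n(f)=\{\sigma\in H_n:\ f^*\sigma=0\text{ or }\dv(f^*\sigma)_{horiz}\text{ is not irreducible}\}.$$

For ample $\Lbar$ and dominant $f$, Charles proved that $\Pn(R_n(f))\to0$ \cite[Theorems 1.4 and 1.5]{Charles}. For general admissible $f$, his main result \cite[Theorem 1.1]{Charles} gives the same conclusion for a different measure: one counts the sections of norm at most $e^{n\varepsilon}$ on $\cX$ and less than $1$ on $\cX'$, with $\varepsilon>0$ fixed. Wang \cite{Wang} obtained a version of the case $\cY=\cX$ with Gaussian weights, and Wilms \cite{Wilms} added control of the archimedean part of the divisor. These results assume ampleness and state no rate of convergence.

There is an evident source of reducible divisors: a section may vanish on the image of a fixed divisor of $\cY$.

\begin{definition}
An \emph{obstruction} for $f$ is an integral closed subscheme $W$ of $\cX$ with $1\leq\dim W\leq m-1$ that is the closure of the image of a prime divisor of $\cY$. We write $r=r(f)$ for the least dimension of an obstruction.
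\end{definition}

Obstructions of dimension $m-1$ always exist. Our main result says that the smallest obstructions determine the proportion of reducible divisors. Heights are not normalized: $h_\Lbar(W)=(\Lbar_{|W})^{\dim W}$, which is $\deg_{\mathcal L}(W)\log p$ if $W$ lies over $p$.

\begin{theorem}\label{thm:main}
Let $\Lbar$ be ample and let $f:\cY\to\cX$ be admissible. Then
$$\lim_{n\to\infty}\frac{r!}{n^r}\log\Pn(R_n(f))=-\min_W h_\Lbar(W)<0,$$
where $W$ runs through the obstructions of dimension $r$. Moreover, the proportion of the elements of $R_n(f)$ that vanish on an obstruction achieving this minimum tends to $1$.
\end{theorem}

In particular $\Pn(R_n(f))\to0$ for every admissible $f$, so that one may take $\varepsilon=0$ in Charles's theorem. For $\cY=\cX$ the statement reads as follows.

\begin{theorem}\label{thm:XY}
If $\Lbar$ is ample and $d\geq2$, the proportion of those $\sigma\in H^0_{Ar}(\cX,\Lbar^{\otimes n})$ that do not define an irreducible divisor is
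$$\exp\Big(-\frac{h+o(1)}{(d-1)!}\,n^{d-1}\Big),$$
where $h$ is the least height of a prime divisor of $\cX$, horizontal or vertical.
\end{theorem}

Both theorems follow from a description of the set $R_n(f)$ itself. Let $V_n(W)\subset H_n$ be the set of sections that vanish identically on $W$, and let $\triangle$ denote symmetric difference.

\begin{theorem}\label{thm:structure}
Let $\Lbar$ be ample and let $f$ be admissible. For every $T>0$ there is a finite set $\Sigma$ of obstructions such that, for all large $n$,
\begin{equation}\label{eq:structure}
\Pn\Big(R_n(f)\ \triangle\bigcup_{W\in\Sigma}V_n(W)\Big)\leq e^{-Tn^{m-1}}.
\end{equation}
\end{theorem}

Ampleness excludes basic examples. For instance $\mathcal O(1)$ with the Fubini--Study metric is only nef and big, as the coordinate points have height zero. For a big line bundle we remove the augmented base locus $\Bp(\Lbar)$, a proper closed subset of $\cX$ defined in \ref{ss:positivity}. Heights are then replaced by the restricted volumes
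$$v_\Lbar(W)=\lim_{n\to\infty}\frac{(\dim W)!}{n^{\dim W}}\log\big|\{\sigma_{|W}:\sigma\in H_n\}\big|.$$
For $W\not\subset\Bp(\Lbar)$ this limit exists and is positive and finite. It equals $h_\Lbar(W)$ if $\Lbar$ is nef (Proposition \ref{prop:volume}).

\begin{theorem}\label{thm:big}
Let $\Lbar$ be a big line bundle with a continuous metric, and let $f$ be an admissible morphism whose image does not meet $\Bp(\Lbar)$.
\begin{enumerate}[(i)]
\item Suppose that $r(f)=d-1$. This is the case if $d=2$, or if $f$ is flat, for instance if $f$ is the inclusion of $\cX\setminus\Bp(\Lbar)$. Then Theorem \ref{thm:structure} holds for $\Lbar$, and so does Theorem \ref{thm:main} with $v_\Lbar$ in place of $h_\Lbar$.
\item In general, for Lebesgue almost every $t\geq0$, Theorem \ref{thm:structure} holds for $\Lbar(t)=(\mathcal L,e^{-t}\|.\|)$, and for this bundle $\Pn(R_n(f))=O(e^{-cn^r})$ with some $c>0$.
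\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether the exceptional set of $t$ in (ii) can be nonempty, and we do not determine the exact exponent in that case.
\end{remark}

These results are in line with the expectation that a random integer polynomial is reducible mainly because of its smallest possible factors; see \cite{Borst}, and \cite{Kogler} for polynomials with coefficients $0$ and $1$.

\subsection{Strategy of the proofs}
The proof in \cite{Charles} reduces modulo primes and, on surfaces, compares Hilbert--Samuel estimates for a section and for its factors. We instead adapt Kronecker's factorization algorithm, in which a factor of a polynomial is recovered from its values, these being divisors of the values of the polynomial. For a use of the divisor bound on random polynomials of bounded degree, see \cite{PX}.

We construct a divisor $Z$ whose degree is more than half that of $\dv(\sigma)$, but on which many very small sections still vanish. If $\dv(\sigma)$ is reducible, it has a component of degree less than $\deg Z$. An equation of this component is determined by its restriction to $Z$, which divides $\sigma_{|Z}$. Counting divisors and units on $Z$ leaves only $e^{o(n^2)}$ candidates for the component once $\sigma_{|Z}$ is known. We then add to $\sigma$ a random very small section vanishing on $Z$, in the spirit of Poonen's decoupling argument \cite{Poonen}. A large candidate survives with probability at most $e^{-cn^m}$. Small components are handled by a union bound.

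This argument treats at once all dimensions, finite covers, and images contained in a closed fiber. It does not use the irreducibility theorems of \cite{CP, Charles}.

\subsection{Notation and conventions}
A projective arithmetic variety is an integral scheme, flat and projective over $\Z$. Metrics are invariant under complex conjugation and smooth, except that the metric of a big $\Lbar$ need only be continuous. Outside integrals, $\|\sigma\|$ is the sup norm. A section is \emph{effective} if $\|\sigma\|\leq1$ and \emph{strictly effective} if $\|\sigma\|<1$. We write $\Lambda_n$ for the normed lattice $H^0(\cX,\mathcal L^{\otimes n})$, and $\Hbar$ for $\mathcal O(1)$ with the Fubini--Study metric. To vanish on a subscheme means to vanish identically on it. The integer $n$ is always large, and $c,C$ are positive constants independent of $n$ that may change from line to line.

\subsection{Outline of the paper}
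Section \ref{s:sections} computes the probability of vanishing on a fixed subvariety. Section \ref{s:variants} gives variants and examples. Section \ref{s:estimates} contains the two counting estimates on which the proof rests. Section \ref{s:open} applies them over a dense open subset of $\cX'$, and Section \ref{s:proofs} deduces the theorems.

\section{Some results on effective sections}\label{s:sections}

\subsection{Positivity}\label{ss:positivity}
Following \cite{Zhang}, $\Abar$ is \emph{ample} if $\mathcal A$ is relatively ample, the metric is semipositive, and $H^0(\cX,\mathcal A^{\otimes n})$ has a basis of strictly effective sections for large $n$. Intersection numbers of ample bundles on integral subschemes are positive. We call $\Lbar$ \emph{nef} if $\Lbar^{\otimes a}\otimes\Abar$ is ample for all $a\geq0$ and all ample $\Abar$.

The \emph{augmented base locus} $\Bp(\Lbar)$ is the set of common zeros of all effective sections of all the bundles $\Lbar^{\otimes k}\otimes\Abar^{\otimes-1}$, with $k\geq1$ and $\Abar$ ample. It is empty if $\Lbar$ is ample. We call $\Lbar$ \emph{big} if $\Bp(\Lbar)\neq\cX$; by \cite{Yuan08} this is the usual notion.

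For an integral closed subscheme $W$ of $\cX$, let $\rho_n(\Lbar,W)$ be the number of restrictions to $W$ of effective sections of $\Lbar^{\otimes n}$. We use three known facts about an ample $\Abar$.\footnote{Statement numbers in \cite{Charles} refer to the first arXiv version. That version requires positive curvature, while the published one does not. Facts (A1) and (A3) pass from positive to semipositive metrics by uniform approximation.}
\begin{enumerate}
\item[(A1)] Given a hermitian line bundle $\Mbar$ and an ideal sheaf $\mathcal I$, there is $\varepsilon>0$ such that $H^0(\cX,\mathcal I\otimes\mathcal A^{\otimes n}\otimes\mathcal M)$ has a basis of sections of norm at most $e^{-\varepsilon n}$ for large $n$ \cite[Proposition 2.5]{Charles}.
\item[(A2)] If $\Abar$ has positive curvature, then $\Abar^{\otimes n}\otimes\Mbar$ is ample for large $n$ \cite[Corollary 2.6]{Charles}.
\item[(A3)] If $\dim W=i\geq1$, then $\log\rho_n(\Abar,W)=h_\Abar(W)n^i/i!+o(n^i)$. Indeed, for fixed $\varepsilon>0$ and large $n$, every section on $W$ of norm at most $e^{-\varepsilon n}$ extends to an effective section \cite[Theorem 2.18(i)]{Charles}. One concludes by the arithmetic or geometric Hilbert--Samuel theorem on $W$; see \cite[Theorem 2.13(i)]{Charles}.
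\end{enumerate}

In the rest of this section $\Lbar$ is big.

\begin{lemma}\label{lem:small}
Let $W\not\subset\Bp(\Lbar)$ be an integral closed subscheme.
\begin{enumerate}[(i)]
\item There are $\varepsilon>0$, a dense open subset of $W$ and, for all large $n$, sections $u_n\in\Lambda_n$ with no zero on this open subset and with $\|u_n\|\leq e^{-\varepsilon n}$.
\item Any rational functions $x_1,\dots,x_l$ on $W$ can be written $x_i=(s_i/s_0)_{|W}$ with $s_0,\dots,s_l\in H_b$ for some $b\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be an effective section of some $\Lbar^{\otimes k}\otimes\Abar^{\otimes-1}$ that does not vanish on $W$. For $q$ large, multiply $s^q$ by suitable sections of $\mathcal A^{\otimes q}$ and $\mathcal A^{\otimes q}\otimes\mathcal L$. This gives $u\in\Lambda_{kq}$ and $u'\in\Lambda_{kq+1}$, not vanishing on $W$, with $\|u\|<1$. The products $u^a(u')^i$ with $0\leq i<kq$ prove (i). For (ii), write the $x_i$ as quotients of sections of some $\mathcal A^{\otimes q}$ with a common denominator, and multiply all these sections by $s^qu_n$ with $n$ large.
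\end{proof}

Arithmetic restricted volumes, with slightly different definitions, are studied in \cite{Mor10, Ikoma}. We prove what we need by Yuan's valuation method \cite{Yuan09}, using two limit theorems.
\begin{enumerate}
\item[(L1)] If $(L_n)$ is a graded linear series on a proper integral variety of dimension $i$ over a field, with $L_n\neq0$ for large $n$, then $\dim L_n/n^i$ converges \cite[Theorem 1.2]{Cutkosky}.
\item[(L2)] If a subsemigroup of $\mathbb N^i\times\mathbb N$ generates $\Z^{i+1}$ and has $t_n=O(n^i)$ elements with last coordinate $n$, then $t_n/n^i$ converges \cite[Corollary 1.16, Theorem 1.18]{KK}.
\end{enumerate}

\begin{proposition}\label{prop:volume}
Let $W\not\subset\Bp(\Lbar)$ be an integral closed subscheme of dimension $i\geq1$. The limit $v_\Lbar(W)$ exists and is positive and finite. If $\Lbar$ is nef, it equals $h_\Lbar(W)$.
\end{proposition}

\begin{proof}
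Put $\rho_n=\rho_n(\Lbar,W)$. Multiplication by $u_a$ shows that, for $a$ large and all $n$,
\begin{equation}\label{eq:absorb}
\big|\{\sigma_{|W}:\sigma\in\Lambda_n,\ \|\sigma\|\leq e^{\varepsilon a}\}\big|\leq\rho_{n+a}.
\end{equation}
In particular $\rho_n\leq\rho_{n+a}$. So the lower and upper limits $v^-,v^+$ of $i!\,n^{-i}\log\rho_n$ can be computed along the multiples of any integer.

With $s,k,\Abar$ as in the previous proof, multiplication by $s^q$, or by an effective section of $\Abar^{\otimes q}$ not vanishing on $W$, gives for $a\geq0$ and $q$ large
$$\rho_{qa}\leq\rho_q(\Lbar^{\otimes a}\otimes\Abar,W)\leq\rho_{q(a+k)}.$$
Taking $a=0$, (A3) gives $v^->0$. If $\Lbar$ is nef, (A3) gives $a^iv^+\leq h_{\Lbar^{\otimes a}\otimes\Abar}(W)\leq(a+k)^iv^-$, and letting $a\to\infty$ we find $v^\pm=h_\Lbar(W)$. In general, by (A1), some $\Abar^{\otimes q}\otimes\Lbar^{\otimes-1}$ has an effective section not vanishing on $W$. Hence $\rho_n\leq\rho_{qn}(\Abar,W)$ and $v^+<\infty$.

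It remains to prove $v^-=v^+$. Suppose first that $W$ is flat over $\Z$. Choose a regular closed point of $W$ whose residue field is a prime field $\Fp$. A regular system of parameters defines a valuation $\nu$ of the function field, with value group $\Z^i$ ordered lexicographically and residue field $\Fp$. Trivialize $\mathcal L$ near the point, and let $t_n$ be the number of values of $\nu$ on the nonzero restrictions of elements of $H_n$.

A finite set whose nonzero differences take at most $t$ values under $\nu$ has at most $p^t$ elements, by induction on $t$. Multiplying differences by a fixed $u_a$ of norm at most $1/2$, we get $\rho_{n-a}\leq p^{t_n}$. Conversely, take $t=\min(t_n,n^{i+1})$ elements of $H_n$ with distinct values. Their combinations with coefficients in $\{0,\dots,p-1\}$ have distinct restrictions and norm at most $pt$. By \eqref{eq:absorb}, $p^t\leq\rho_{n+\lceil\sqrt n\rceil}$. Thus $t=O(n^i)$, so $t=t_n$ and
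$$\rho_{n-a}\leq p^{t_n}\leq\rho_{n+\lceil\sqrt n\rceil}.$$
The semigroup of pairs $(\nu(\sigma_{|W}),n)$ generates $\Z^{i+1}$ by Lemma \ref{lem:small}, and (L2) concludes.

If $W$ lies over $p$, the same inequalities hold with $t_n$ the dimension of the $\Fp$-span of the restrictions, and we use (L1).
\end{proof}

\subsection{Small perturbations}
We want to add very small sections to a random effective section without changing its distribution too much. This requires a lemma on lattice points.

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a discrete subgroup of rank at most $R$ in a finite-dimensional real normed space $E$, where $R\geq1$. Let $0<\theta\leq1/(10R)$, and let $j$ be the number of successive minima of $\Lambda$ in $(\theta/R,3]$. Then for every $z\in E$,
$$|\{x\in z+\Lambda:\|x\|\leq1+\theta\}|\leq2\cdot3^j\,|\{x\in\Lambda:\|x\|<1\}|.$$
\end{lemma}

\begin{proof}
Let $E_1\subset E_2$ be the spans of the vectors of $\Lambda$ of norm at most $\theta/R$ and at most $3$. The points counted on the left lie in one coset of $\Lambda\cap E_2$, so we may assume $\Lambda\subset E_2$. The image $\overline\Lambda$ of $\Lambda$ in $E/E_1$ is then discrete of rank $j$. The lattice $\Lambda\cap E_1$ has a fundamental domain in $E_1$ consisting of vectors of norm less than $\theta$; give it volume $1$.

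For $y\in E/E_1$, let $\varphi(y)$ be the volume of $\{x\in y:\|x\|\leq1\}$. By translating the fundamental domain we get
\begin{align*}
|\{x\in z+\Lambda:\|x\|\leq1+\theta\}|&\leq(1+2\theta)^R\sum_{y\in\overline z+\overline\Lambda}\varphi\Big(\frac y{1+2\theta}\Big),\\
|\{x\in\Lambda:\|x\|<1\}|&\geq(1-\theta)^R\sum_{y\in\overline\Lambda}\varphi\Big(\frac y{1-\theta}\Big).
\end{align*}
By the Brunn--Minkowski inequality, each set $K=\{\varphi>t\}$ with $t>0$ is convex and symmetric. If two points of $(\overline z+\overline\Lambda)\cap(1+2\theta)K$ are congruent modulo $3\overline\Lambda$, a third of their difference lies in $\overline\Lambda\cap(1-\theta)K$. Therefore
$$|(\overline z+\overline\Lambda)\cap(1+2\theta)K|\leq3^j|\overline\Lambda\cap(1-\theta)K|.$$
Integrate over $t$ and use $(1+2\theta)^R\leq2(1-\theta)^R$.
\end{proof}

Put
$$\theta_n=e^{-\sqrt n},\qquad\kappa_n=\frac{|\{\sigma\in\Lambda_n:\|\sigma\|\leq1+\theta_n\}|}{|H_n|}.$$
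For a reduced closed subscheme $W\neq\cX$, possibly empty, let $\Lambda_n^W\subset\Lambda_n$ be the lattice of sections vanishing on $W$. Let $j_n(W)$ be the number of its successive minima in $(\theta_n/n^d,3]$. Lemma \ref{lem:lattice} with $R=n^d$ gives $\kappa_n\leq2\cdot3^{j_n(\emptyset)}$.

\begin{proposition}\label{prop:kappa}
\leavevmode
\begin{enumerate}[(i)]
\item If $\Lbar$ is ample, then $j_n(W)=0$ and $\kappa_n\leq2$ for large $n$.
\item In general, $j_n(W)=o(n^{d-1})$ and $\log\kappa_n=o(n^{d-1})$.
\item For almost every $t\geq0$, the sequence $\kappa_n$ attached to $\Lbar(t)$ tends to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) follows from (A1).

For (ii) we use the filtration by minima, as in \cite{BC}. Take $u_n$ and $\varepsilon$ from Lemma \ref{lem:small} applied to $\cX$. For $t\geq-\varepsilon$, the $\Q$-spans of the sets $\{\sigma\in\Lambda_n:\|\sigma\|\leq e^{nt}\}$ form a graded linear series on $\cX_\Q$, nonzero in large degrees. Let $w_n(t)$ be their dimensions. By (L1), $w(t)=\lim w_n(t)/n^{d-1}$ exists. Let $0<\delta<1$ and $t=\varepsilon\delta/6$. Multiplication by $u_{\lceil\delta n\rceil}$ gives
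$$w(t)\leq(1+\delta)^{d-1}w(-2t).$$
Since $\Lbar$ is big, some $\Lambda_a^W$ has a nonzero element. Multiplying by it, we see that at least $w_{n-a}(-2t)$ successive minima of $\Lambda_n^W$ are at most $e^{-nt}\leq\theta_n/n^d$. At most $w_n(t)$ of them are at most $3$. Thus $\limsup j_n(W)/n^{d-1}\leq w(t)-w(-2t)=O(\delta)$, and $\delta$ is arbitrary.

For (iii), let $\psi_n(t)=\log|\{\sigma\in\Lambda_n:\|\sigma\|\leq e^{nt}\}|$, a nondecreasing function of $t$. The number $\kappa_n(t)$ attached to $\Lbar(t)$ satisfies $0\leq\log\kappa_n(t)\leq\psi_n(t+\theta_n)-\psi_n(t)$. For fixed $a>0$, Proposition \ref{prop:volume} with $W=\cX$ gives
$$\int_0^a\log\kappa_n(t)\,dt\leq\theta_n\psi_n(a+1)=O(\theta_nn^d).$$
This is summable in $n$, so $\log\kappa_n(t)\to0$ almost everywhere.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\cE\subset H_n$, and let $(\gamma_g)_{g\in G}$ be a nonempty finite family in $\Lambda_n$ with $\|\gamma_g\|\leq\theta_n$. Suppose that for every $\sigma_0\in\Lambda_n$, the proportion of $g\in G$ with $\sigma_0+\gamma_g\in\cE$ is at most $\eta$. Then $\Pn(\cE)\leq\kappa_n\eta$.
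\end{lemma}

\begin{proof}
Sort the pairs $(\sigma,g)\in\cE\times G$ according to $\sigma_0=\sigma-\gamma_g$. There are at most $\kappa_n|H_n|$ values of $\sigma_0$, and each occurs at most $\eta|G|$ times.
\end{proof}

\subsection{Vanishing on a subvariety}

\begin{proposition}\label{prop:vanishing}
Let $W\not\subset\Bp(\Lbar)$ be an integral closed subscheme of dimension $i$, with $1\leq i\leq d-1$. Then
$$-j_n(W)\log3-o(n^i)\leq\log\Pn(V_n(W))+v_\Lbar(W)\frac{n^i}{i!}\leq\log\kappa_n+o(n^i).$$
In particular, if $\Lbar$ is ample or if $i=d-1$, then $i!\,n^{-i}\log\Pn(V_n(W))\to-v_\Lbar(W)$.
\end{proposition}

\begin{proof}
The set $H_n$ meets $\rho_n(\Lbar,W)$ cosets of $\Lambda_n^W$. By Lemma \ref{lem:lattice}, it has at most $2\cdot3^{j_n(W)}|V_n(W)|$ elements in each. This is the lower bound.

Let $a=\lceil n^{2/3}\rceil$. Choose $\rho_{n-a}(\Lbar,W)$ elements of $H_{n-a}$ with distinct restrictions to $W$, and multiply them by $u_a$. The products have norm at most $\theta_n$ and distinct restrictions. Lemma \ref{lem:transfer} gives $\Pn(V_n(W))\leq\kappa_n/\rho_{n-a}(\Lbar,W)$, which is the upper bound. The last claim follows from Proposition \ref{prop:kappa}.
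\end{proof}

\section{Variants and examples}\label{s:variants}

This section is not used in the proofs of the main theorems.

\subsection{Other ways of counting}
Let $\Lbar$ be ample. By Lemma \ref{lem:lattice} and Proposition \ref{prop:kappa}(i), keeping only the strictly effective sections changes $|H_n|$ and $|V_n(W)|$ by a factor at most $2$. So Theorem \ref{thm:structure}, and with it Theorem \ref{thm:main}, also holds for strictly effective sections.

The formula of Theorem \ref{thm:main} holds as well for the measure used in \cite[Theorem 1.1]{Charles}. If $\cX'$ lies in a closed fiber, apply our theorem to $\Lbar(\varepsilon)$. Otherwise apply it to $\cY\to\cX'$: by \cite[Theorem 2.18]{Charles}, the image of that measure under restriction to $\cX'$ is uniform on strictly effective sections, up to a factor $1+o(1)$.

\subsection{Binary forms}
Take $\cX=\mathbb P^1_\Z$ and $\Lbar=\Hbar(t)$. Then $H_n$ is the set of forms of degree $n$ in $\Z[x,y]$ bounded by $e^{tn}$ on the unit sphere of $\C^2$. The fiber over $p$ has height $\log p$, the divisor $y=0$ has height $t$, and the divisor of a primitive irreducible form $a\prod_{i=1}^k(x-\alpha_iy)$ has height
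$$kt+\log|a|+\frac12\sum_i\log(1+|\alpha_i|^2).$$
For $t>0$, the proportion of forms reducible in $\Z[x,y]$ is therefore $e^{-n\min(t,\log2)+o(n)}$.

For $t=0$ the bundle is nef. Since $\|xy\|=1/2$, it is big and $\Bp(\Hbar)\subset\{xy=0\}$. If $\prod\alpha_i\neq0$, the inequality $1+|\alpha|^2\geq2|\alpha|$ shows that the height above is at least $\frac k2\log2$. By Theorem \ref{thm:big}(i), the proportion of forms that are not irreducible after removing powers of $x$ and $y$ is $2^{-n/2+o(n)}$, and almost all of them are divisible by $x+y$ or $x-y$.

\subsection{Blow-ups}
Let $f$ be the blow-up of $\mathbb P^{d-1}_\Z$ along a regular integral subscheme $W$ with $1\leq\dim W\leq d-2$. Then $W$ is the only obstruction of dimension less than $d-1$. Hence every exponent $r$ between $1$ and $d-1$ occurs in Theorem \ref{thm:main}, already for birational $f$.

\section{Preliminary estimates}\label{s:estimates}

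Fix an integer $m\geq2$ and a prime field $k$.

\subsection{Congruences between polynomials}
Define a factorial ring of dimension $m$ by
$$\cR=\Z[x_1,\dots,x_l],\ l=m-1,\ \text{ if }k=\Q;\qquad\cR=\Fp[x_1,\dots,x_l],\ l=m,\ \text{ if }k=\Fp.$$
Let $\cB_N\subset\cR$ be the set of polynomials of degree less than $N$ in each variable, with coefficients in $\{0,\dots,2^N-1\}$ if $k=\Q$. It has $2^{N^m}$ or $p^{N^m}$ elements.

For $F\in\cR\setminus\{0\}$, let $d_F$ be the largest partial degree of $F$. Put $\sz F=d_F$ if $k=\Fp$. If $k=\Q$, put $\sz F=\max(d_F,\log_2M(F))$, where $M(F)\geq1$ is the Mahler measure, that is, the geometric mean of $|F|$ on the unit torus. In that case the coefficients of $F$ are at most $2^{ld_F}M(F)$ in absolute value. In both cases we get
\begin{equation}\label{eq:countF}
|\{F:\sz F\leq a\}|\leq e^{Ca^m}\qquad(a\geq1).
\end{equation}

\begin{lemma}\label{lem:congruence}
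The proportion of elements of $\cB_N$ in any given class modulo $F$ is at most
$$2^{-N^{m-1}(\min(\sz F,N)-4)}.$$
\end{lemma}

\begin{proof}
Let $q=N^l$. The multiples of $F$ of degree less than $N$ in each variable have a basis $b_1,\dots,b_{q'}$ consisting of products of $F$ by monomials, and
$$q-q'\geq N^{l-1}\min(d_F,N).$$
This settles the case $k=\Fp$.

Let $k=\Q$. Order the monomials lexicographically, and use the Euclidean norm on coefficients, which is the $L^2$ norm on the torus. Each Gram--Schmidt vector $b_i^*$ has the form $FG$, where $G$ is a real polynomial with leading coefficient $1$. Jensen's formula, applied one variable at a time, gives $M(G)\geq1$. So $\|b_i^*\|_2\geq M(FG)\geq M(F)$.

Put $B=2^N$ and $M'=\min(M(F),B)$. For real $y$ and $\lambda\geq M(F)$,
$$\sum_{a\in\Z}e^{-(a+y)^2\lambda^2/B^2}\leq1+\sqrt\pi B/\lambda\leq3B/M'.$$
Fix $g_0\in\cB_N$. Using Gram--Schmidt coordinates and summing successively over $a_1,a_2,\dots$, we obtain
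$$\sum_{a\in\Z^{q'}}\exp\Big(-\big\|g_0+\textstyle\sum_ia_ib_i\big\|_2^2/B^2\Big)\leq(3B/M')^{q'}.$$
Every element of $\cB_N$ congruent to $g_0$ contributes at least $e^{-q}$ to this sum. The proportion of such elements is therefore at most
$$(3e)^qB^{q'-q}(M')^{-q'}\leq16^q\min\big(B^{q'-q},(M')^{-q}\big).$$
As $q=N^{m-1}$ and $B^{q'-q}\leq2^{-q\min(d_F,N)}$, the lemma follows.
\end{proof}

\subsection{Equations for divisors of bounded height}\label{ss:heights}
Let $\cS$ be a regular integral projective scheme over $\Z$ of dimension $m$ whose function field contains $k$. Then $S=\cS\otimes k$ is smooth and projective over $k$. If $k$ is finite, then $S=\cS$, and all metrics and integrals below are to be ignored.

Embed $\cS$ in a projective space over $\Z$. Let $\Abar$ be the restriction of the ample bundle $\Hbar(1)$, let $\omega$ be its curvature form, and put $h=h_\Abar$. For an integral closed subscheme $W$ of dimension $i\geq1$, let $\deg W$ be the degree of $W\cap S$, which is zero if this is empty. For a hermitian line bundle $\Mbar$, let $(\Mbar|W)$ be the intersection number $\Mbar\cdot\Abar^{i-1}$ on $W$. These quantities extend linearly to cycles. If $s$ is a section of $\mathcal M$ not vanishing on $W$, then
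\begin{equation}\label{eq:height}
h(\dv(s_{|W}))=(\Mbar|W)+\int_{W(\C)}\log\|s\|\,\omega^{i-1}.
\end{equation}
Since $\Abar^{\otimes q}\otimes\Mbar^{\otimes\pm1}$ is ample for large $q$, we have, uniformly in $W$,
\begin{equation}\label{eq:compare}
|(\Mbar|W)|\leq C_\Mbar\,h(W),\qquad\deg W\leq C\,h(W).
\end{equation}
For $k=\Q$, the second inequality is the first one for a constant metric on the trivial bundle. Finally, there are only finitely many integral closed subschemes of bounded degree and height \cite[Theorem 3.2.5]{BGS}, hence finitely many of bounded height. In particular their heights, including those of closed points, are bounded below by a positive constant.

The use of the Hodge index theorem in the next lemma follows \cite[Proposition 4.12]{Charles}.

\begin{lemma}\label{lem:equations}
There are hermitian line bundles $\Mbar_1,\dots,\Mbar_J$ on $\cS$ and a constant $C$ such that every prime divisor $D$ is the divisor of a section $s_D$ of some $\Mbar^a=\bigotimes_i\Mbar_i^{\otimes a_i}$, with
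$$\max_i|a_i|\leq Ch(D),\qquad\log\|s_D\|\leq Ch(D).$$
\end{lemma}

\begin{proof}
The group $\Pic(\cS)$ is finitely generated by a theorem of Roquette; see \cite{Kahn}. Choose generators $\Mbar_i$ with $\omega$-harmonic curvature forms. Include among them $\Abar$, and finitely many metrics on $\mathcal O_\cS$ whose logarithms span the conjugation-invariant locally constant functions on $\cS(\C)$.

Consider the pairing $\langle x,y\rangle=x\cdot y\cdot\Abar^{m-2}$ on real combinations of the $\Mbar_i$. If $\langle x,\Abar\rangle=\langle x,x\rangle=0$, then $x$ has zero image in $\Pic(\cS)\otimes\R$. For $k=\Q$ this is the arithmetic Hodge index theorem of Faltings, Hriljac and Moriwaki \cite[Theorem A]{Mor96}; see also \cite{Mor13} for real coefficients. For finite $k$ it is the geometric one, since numerically trivial line bundles are then torsion. Hence the image of any $x$ in $\Pic(\cS)\otimes\R$ is a linear function of the numbers $\langle x,\Mbar_i\rangle$.

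Give $\mathcal O(D)$ the metric with harmonic curvature for which the canonical section $1_D$ satisfies $\int\log\|1_D\|\,\omega^{m-1}=0$ on each connected component of $\cS(\C)$. The resulting class $x$ is a real combination of the $\Mbar_i$. The harmonic form $c_1(\Mbar_i)\wedge\omega^{m-2}$ is a locally constant multiple of $\omega^{m-1}$. So the archimedean term in $\langle x,\Mbar_i\rangle$ vanishes, and
$$\langle x,\Mbar_i\rangle=(\Mbar_i|D)=O(h(D)).$$
It follows that $\mathcal O(D)\simeq\mathcal M^a$ for some $a\in\Z^J$ with $a=O(h(D))$. This proves the lemma for finite $k$.

Let $k=\Q$, and let $s$ be a section of $\Mbar^a$ with divisor $D$. By \eqref{eq:height}, $\int_{\cS(\C)}\log\|s\|\,\omega^{m-1}=O(h(D))$. The ring $\mathcal O(\cS)$ is the ring of integers of a number field. Its complex embeddings index the components of $\cS(\C)$, which all have the same volume. By Dirichlet's unit theorem, we can multiply $s$ by a unit so that the integrals over the components differ by $O(1)$. Each of them is then $O(h(D))$. The function $\log\|s\|$ is $Ch(D)\omega$-plurisubharmonic. On a connected compact K\"ahler manifold, the supremum of an $\omega$-plurisubharmonic function exceeds its mean by a bounded amount. Thus $\sup\log\|s\|\leq Ch(D)$.
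\end{proof}

\subsection{Kronecker's method}
Keep the notation of \ref{ss:heights}, and fix a hermitian line bundle $\Nbar$ on $\cS$ and a constant $C_0$.

\begin{proposition}\label{prop:kronecker}
Let $Z$ be a reduced effective divisor on $\cS$, all of whose components meet $S$, with $h(Z)\leq C_0n$. Let $\xi$ be a section of $\mathcal N^{\otimes n}$ over $Z$ that vanishes on no component of $Z$. Let $\mathcal D(Z,\xi)$ be the set of prime divisors $D$ such that $\deg D<\deg Z$ and some effective section $\sigma$ of $\Nbar^{\otimes n}$ with $\sigma_{|Z}=\xi$ vanishes on $D$. Then
$$|\mathcal D(Z,\xi)|\leq e^{o(n^2)},$$
uniformly in $Z$ and $\xi$.
\end{proposition}

\begin{proof}
We may assume that the set is nonempty. For $D$ and $\sigma$ as in the statement, \eqref{eq:height} gives $h(D)\leq h(\dv\sigma)=O(n)$. So the section $s_D$ of Lemma \ref{lem:equations} has $a=O(n)$ and $\log\|s_D\|\leq Cn$. There are $n^{O(1)}$ values of $a$, and we fix one.

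If $D\neq D'$ both correspond to $a$, the divisor of $s_D-s_{D'}$ has degree $\deg D<\deg Z$, so it does not contain $Z$. It is therefore enough to count the pullbacks of the sections $s_D$ to the normalization $\widetilde Z$ of $Z$. We count first their divisors, then the sections with a given divisor.

\medskip
\emph{Divisors.} As $s_D$ divides $\sigma$, its divisor on $\widetilde Z$ lies between $0$ and the divisor $\sum_Pe_PP$ of $\xi$. There are $\prod_P(e_P+1)$ such divisors. Let $h(P)$ be the height of the image of $P$ in $\cS$. By \eqref{eq:height} and \eqref{eq:compare},
$$\sum_Pe_Ph(P)\leq n(\Nbar|Z)\leq Cn^2.$$
Fix $T>0$. Since $e_P+1\leq2^{e_P}$, the $P$ with $h(P)>T$ contribute at most $2^{Cn^2/T}$ to the product.

The other $P$ map into a closed subset of $\cS$ of codimension at least $2$ that depends only on $T$. Write this subset as the common zero locus of finitely many sections of a power of $\mathcal A$. Given a component $Z'$ of $Z$, one of these sections does not vanish on $Z'$. Its divisor on $Z'$ has height $O_T(h(Z'))$, so its divisor on the normalization of $Z'$ has $O_T(h(Z'))$ components. Thus there are $O_T(n)$ prime divisors $P$ with $h(P)\leq T$, each with $e_P=O(n^2)$. We obtain
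$$\log\prod_P(e_P+1)\leq Cn^2/T+O_T(n\log n).$$
Here $C$ does not depend on $T$, so the left side is $o(n^2)$.

\medskip
\emph{Units.} Two sections with the same divisor on $\widetilde Z$ differ by a unit of the ring $O=\mathcal O(\widetilde Z)$. If $k=\Fp$, then $|O|\leq p^{\deg Z}=e^{O(n)}$ and we are done.

If $k=\Q$, then $O$ is a product of rings of integers, of total rank $q\leq\deg Z=O(n)$. The $q$ homomorphisms $\iota:O\to\C$ index the connected components $Z_\iota$ of $\widetilde Z(\C)$. The degrees $\deg Z_\iota=\int_{Z_\iota}\omega^{m-2}$ are positive integers with sum $\deg Z$. Put
$$I_\iota(D)=\int_{Z_\iota}\log\|s_D\|\,\omega^{m-2}.$$
We have $I_\iota(D)\leq Cn\deg Z_\iota$, while $\sum_\iota I_\iota(D)\geq-(\Mbar^a|Z)\geq-Cn^2$ by \eqref{eq:height} and \eqref{eq:compare}. Hence $|I_\iota(D)|\leq Cn^2$. If $s_D=us_{D'}$ on $\widetilde Z$ with $u\in O^\times$, then $I_\iota(D)-I_\iota(D')=\deg Z_\iota\cdot\log|\iota(u)|$. So the vector $(\log|\iota(u)|)_\iota$ lies in $[-Cn^2,Cn^2]^q$.

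Cover this cube by $(Cn^2)^q$ cubes of side $\log2$. The quotient of two units in the same small cube is an element $w\in O$ with $|\iota(w)|\leq2$ for all $\iota$. Two such elements that are congruent modulo $5$ are equal, because a nonzero algebraic integer has a conjugate of absolute value at least $1$. There are thus at most $5^q$ of them. This leaves at most $(5Cn^2)^q=e^{O(n\log n)}$ units $u$, as required.
\end{proof}

\section{Irreducibility over a dense open subset}\label{s:open}

\subsection{Setup}\label{ss:setup}
In this section $\Lbar$ is big, $f$ is admissible, and $\cX'\not\subset\Bp(\Lbar)$. Let $k$ be the prime field of the function field $K(\cX')$. Choose a separating transcendence basis $x_1,\dots,x_l$ of $K(\cX')$ over $k$. Lemma \ref{lem:small}, applied to $\cX'$, gives sections $u_n$, a number $\varepsilon$, and $s_0,\dots,s_l\in H_b$ with $x_i=s_i/s_0$.

Let $K'$ be the algebraic closure of $K(\cX')$ in $K(\cY)$. As $f$ is generically smooth over $\cX'$, the extension $K'/K(\cX')$ is finite separable and $K(\cY)/K'$ is regular. Apply de Jong's theorems \cite[Theorems 4.1 and 8.2]{dJ} to the normalization of $\cX'$ in $K'$. We get a regular integral projective scheme $\cS$ and a morphism $\pi:\cS\to\cX'$ such that $K(\cS)$ is a finite separable extension of $K'$.

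By spreading out, we find a dense open subset $U$ of $\cX'$ with the following properties. Here $\widetilde U$ is the normalization of $U$ in $K'$, and $\cS_U=\pi^{-1}(U)$.
\begin{enumerate}[(a)]
\item The sections $s_0$ and $u_n$ have no zero on $U$, and $(x_1,\dots,x_l):U\to\Spec\cR$ is \'etale.
\item The map $\pi$ induces finite \'etale morphisms $\cS_U\to\widetilde U\to U$.
\item On a dense open subset $\cY^\circ$ of $\cY$, the map $f$ factors through a smooth surjective morphism $\cY^\circ\to\widetilde U$ with geometrically integral fibers.
\end{enumerate}
If a section cuts out an integral divisor on $\cS_U$, then it does so on $\widetilde U$ by (b), and on $\cY^\circ$ by (c).

We use the notation of \ref{ss:heights} for $\cS$. Let $\Nbar$ be $\pi^*\mathcal L$ with a smooth metric that is at most the pulled-back metric, so that effective sections pull back to effective sections.

By (a), the generic point of a prime divisor $D$ of $U$ maps to a height one prime $(F_D)$ of $\cR$, and a bounded number of $D$ give the same prime. Put $\sz D=\sz F_D$. By \eqref{eq:countF}, at most $e^{Ca^m}$ prime divisors of $U$ have size at most $a$, for $a\geq1$.

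Fix a small $\beta>0$ and put $N=N(n)=\lfloor\beta n\rfloor$. For $g\in\cB_N$, define
$$\gamma_n(g)=u_{n-blN}\cdot s_0^{lN}g(s_1/s_0,\dots,s_l/s_0)\in\Lambda_n.$$
If $k=\Fp$, the coefficients of $g$ are lifted to $\{0,\dots,p-1\}$. For $\beta$ small enough and $n$ large, we have $\|\gamma_n(g)\|\leq e^{-\varepsilon n/2}$. On $U$, the section $\gamma_n(g)$ is the product of the function $g$ by a nowhere vanishing section independent of $g$.

Given $\sigma_0\in\Lambda_n$, the $g$ for which $\sigma_0+\gamma_n(g)$ vanishes on $D$ are therefore congruent to one another modulo $F_D$. Lemmas \ref{lem:transfer} and \ref{lem:congruence} give, uniformly in the prime divisor $D$ of $U$,
\begin{equation}\label{eq:oneD}
\Pn(V_n(D))\leq\kappa_n\,2^{-N^{m-1}(\min(\sz D,N)-4)}.
\end{equation}

\subsection{Components of moderate size, and empty divisors}

\begin{lemma}\label{lem:medium}
There is $\delta>0$ such that, for every integer $a_0\geq8$ and large $n$, the proportion of those $\sigma\in H_n$ that vanish on a prime divisor $D$ of $U$ with $a_0\leq\sz D\leq\delta n$ is at most $2\kappa_n2^{-a_0N^{m-1}/4}$.
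\end{lemma}

\begin{proof}
Let $a$ be an integer with $8\leq a\leq\delta n$. At most $e^{Ca^m}$ prime divisors have size in $[a,a+1)$. If $\delta$ is small, then $a\leq N$ and this number is at most $2^{aN^{m-1}/4}$. By \eqref{eq:oneD}, each of them contributes at most $\kappa_n2^{-aN^{m-1}/2}$. Now sum over $a\geq a_0$.
\end{proof}

We fix this $\delta$ from now on.

\begin{lemma}\label{lem:empty}
Let $U'$ be a dense open subset of $U$. The proportion of those $\sigma\in H_n$ that vanish on $\cX'$ or have no zero on $U'$ is at most $\kappa_ne^{-cn^m}$.
\end{lemma}

\begin{proof}
If $\sigma$ has no zero on $U'$, then $\dv(\pi^*\sigma)$ has height $O(n)$ and is supported on the finitely many prime divisors outside $\pi^{-1}(U')$. There are $n^{O(1)}$ such divisors. So for every $\sigma$ in the statement, $\pi^*\sigma$ lies in one of $n^{O(1)}$ fixed lines of $H^0(S,\mathcal N^{\otimes n})$ over the field $K=\mathcal O(S)$.

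The map $g\mapsto\pi^*\gamma_n(g)$ is the restriction of an injective $k$-linear map. Given $\sigma_0$, the $g$ for which $\pi^*(\sigma_0+\gamma_n(g))$ lies in a given line thus belong to an affine space of dimension at most $[K:k]$. Such a space contains $e^{O(n)}$ elements of $\cB_N$, whereas $|\cB_N|\geq2^{N^m}$. Apply Lemma \ref{lem:transfer}.
\end{proof}

\subsection{Two large components}
For $\sigma\in\Lambda_n$ not vanishing on $\cX'$, let $\dv_U\sigma$ be the part of $\dv(\pi^*\sigma)$ formed by the components that meet $\cS_U$. Put
$$\mu=\sup\Big\{\frac{\deg\dv_U\sigma}n:\ n\geq1,\ \sigma\in H_n,\ \sigma_{|\cX'}\neq0\Big\}.$$
This is at most the degree of $\mathcal N$ on $S$. It is positive, as one sees by applying Lemma \ref{lem:small}(ii) to a nonzero function with a zero along a prime divisor of $U\otimes k$.

\begin{lemma}\label{lem:Z}
For large $n$, there are an integer $n_1=3n/4+O(1)$ and a section $\tau\in\Lambda_{n_1}$, not vanishing on $\cX'$, with $\|\tau\|\leq2$ and the following property. If $Z$ is the reduced sum of the components of $\dv_U\tau$ that meet $S$, then $\deg Z>\mu n/2$.
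\end{lemma}

\begin{proof}
Choose $t\in H_a$ with $\deg\dv_Ut>\frac45\mu a$. Let $q$ be a large integer, divisible by $p$ if $k=\Fp$. Put
$$n_0=b(aq+1),\qquad\tau_0=s_0^{aq+1},\qquad\tau_1=t^{bq}s_1.$$
Then $\tau_0,\tau_1\in H_{n_0}$, and $\tau_0$ has no zero on $U$. Consider the rational function $\phi=\tau_1/\tau_0=(t^b/s_0^a)^qx_1$ on $S$. For $q$ large, its divisor of zeros has degree $\Delta\geq\frac45\mu n_0$. Moreover $d\phi\neq0$. In characteristic $0$ this holds because $\Delta>0$, and in characteristic $p$ because $d\phi=(t^b/s_0^a)^qdx_1$.

Let $j$ be an integer invertible in $k$ with $|j-3n/(4n_0)|\leq1$. Set $n_1=jn_0$ and $\tau=\tau_1^j-\tau_0^j$. On $\cS_U$, the section $\tau$ has the same divisor as $\phi^j-1$. The divisor of zeros of $\phi^j-1$ on $S$ has degree $j\Delta$.

If $\phi^j-1$ vanishes to order $w\geq1$ along a prime divisor of $S$, then $\phi$ is a unit there and $d(\phi^j-1)=j\phi^{j-1}d\phi$. So $d\phi$ vanishes there to order at least $w-1$. Hence $w$ is bounded independently of $j$, and $w=1$ outside a fixed finite set of prime divisors. Also, only finitely many prime divisors of $S$ miss $\cS_U$. Therefore
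$$\deg Z\geq j\Delta-O(1)\geq\tfrac35\mu n-O(1).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:large}
Let $\cE_n$ be the set of $\sigma\in H_n$ that vanish neither on $\cX'$ nor on any prime divisor of $U$ of size at most $\delta n$, and such that $\dv_U\sigma$ has at least two components, counted with multiplicity. Then $\Pn(\cE_n)\leq\kappa_ne^{-cn^m}$.
\end{proposition}

\begin{proof}
Take $\tau$ and $Z$ as in Lemma \ref{lem:Z}. By \eqref{eq:height}, the divisor of $\pi^*\tau$ has height $O(n)$. So $h(Z)=O(n)$, and $\tau$ vanishes on $O(n)$ prime divisors of $U$. An element of $\cE_n$ can only vanish on those of size more than $\delta n$. By \eqref{eq:oneD}, this happens with probability at most $\kappa_ne^{-cn^m}$. Let $\cE_n'$ be the set of the remaining elements of $\cE_n$.

Put $n'=n-n_1=n/4+O(1)$. We apply Lemma \ref{lem:transfer} to $\cE_n'$ and to the sections $\tau\gamma_{n'}(g)$, $g\in\cB_{N(n')}$, whose norms are at most $\theta_n$. Fix $\sigma_0\in\Lambda_n$. The sections
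$$\sigma_g=\sigma_0+\tau\gamma_{n'}(g)$$
all have the same pullback $\xi$ to $Z$. We may assume that some $\sigma_g$ lies in $\cE_n'$. Then $\xi$ vanishes on no component of $Z$.

Suppose that $\sigma_g\in\cE_n'$. The divisor $\dv_U\sigma_g$ has degree at most $\mu n$ and at least two components counted with multiplicity. One of them, $D'$, has $\deg D'\leq\mu n/2<\deg Z$. Thus $D'\in\mathcal D(Z,\xi)$. This set does not depend on $g$, and it has at most $e^{o(n^2)}$ elements by Proposition \ref{prop:kronecker}.

The section $\sigma_g$ vanishes on the prime divisor $D=\pi(D')\cap U$. By the definition of $\cE_n'$, we have $\sz D>\delta n$, and $\tau$ does not vanish on $D$. So the $g$ that lead to a given $D'$ are congruent to one another modulo $F_D$. By Lemma \ref{lem:congruence}, their proportion in $\cB_{N(n')}$ is at most $e^{-cn^m}$.

The proportion of $g$ with $\sigma_g\in\cE_n'$ is therefore at most $e^{o(n^2)-cn^m}$, uniformly in $\sigma_0$. Since $m\geq2$, the proposition follows.
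\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{The structure of the reducible locus}

\begin{proposition}\label{prop:structure}
In the situation of \ref{ss:setup}, assume that $\log\kappa_n=O(n^{m-1})$. For every $T>0$ there is a finite set $\Sigma_T$ of obstructions such that, for any finite set $\Sigma\supset\Sigma_T$ of obstructions, \eqref{eq:structure} holds for large $n$.
\end{proposition}

\begin{proof}
Since $\cY^\circ\to U$ is smooth and surjective, the closure of every prime divisor of $U$ is an obstruction. Choose $a_0$ so that the bound of Lemma \ref{lem:medium} is at most $e^{-(T+1)n^{m-1}}$ for large $n$. Let $\Sigma_T$ consist of the closures of the prime divisors of $U$ of size less than $a_0$, and of the obstructions that come from prime divisors contained in $\cY\setminus\cY^\circ$. This set is finite.

Given $\Sigma\supset\Sigma_T$, let $U'=U\setminus\bigcup_{W\in\Sigma}W$. Discard from $H_n$ the sections described in Lemma \ref{lem:medium}, Lemma \ref{lem:empty} and Proposition \ref{prop:large}. For large $n$, their total proportion is at most $e^{-Tn^{m-1}}$. Let $\sigma$ be one of the remaining sections. It does not vanish on $\cX'$, and it vanishes on a prime divisor $D$ of $U$ that meets $U'$. Hence $\dv(f^*\sigma)_{horiz}$ has a component dominating $D$.

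Suppose that $\sigma$ vanishes on some $W\in\Sigma$. A prime divisor of $\cY$ with dense image in $W$ is then a component of $\dv(f^*\sigma)_{horiz}$. It differs from the previous one, since $D\not\subset W$. So $\sigma\in R_n(f)$.

Suppose instead that $\sigma$ vanishes on no $W\in\Sigma$. Then it vanishes on no prime divisor of $U$ of size at most $\delta n$. As $\sigma\notin\cE_n$, it cuts out an integral divisor on $\cS_U$, and hence on $\cY^\circ$. Any other component of $\dv(f^*\sigma)$ is a prime divisor contained in $\cY\setminus\cY^\circ$. The section $\sigma$ vanishes on the closure of its image, which is thus neither $\cX'$ nor an obstruction. So this image is a closed point, and $\sigma\notin R_n(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
For ample $\Lbar$, we have $\Bp(\Lbar)=\emptyset$, and $\kappa_n\leq2$ by Proposition \ref{prop:kappa}(i). Proposition \ref{prop:structure} applies.
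\end{proof}

\subsection{The exponent}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:XY}]
Let $W_0$ be any obstruction of dimension $r$. Take $T>h_\Lbar(W_0)/r!$ and $\Sigma=\Sigma_T\cup\{W_0\}$. By Proposition \ref{prop:vanishing} and (A3), every $W\in\Sigma$ satisfies
$$\log\Pn(V_n(W))=-(h_\Lbar(W)+o(1))\frac{n^{\dim W}}{(\dim W)!}.$$
Since $r\leq m-1$, the error in \eqref{eq:structure} is $o(\Pn(V_n(W_0)))$. Hence
$$\lim_{n\to\infty}\frac{r!}{n^r}\log\Pn(R_n(f))=-\min\{h_\Lbar(W):W\in\Sigma,\ \dim W=r\}.$$
The left side does not depend on $W_0$, and the minimum is at most $h_\Lbar(W_0)$. So it is the minimum over all obstructions of dimension $r$. The members of $\Sigma$ of larger dimension or larger height contribute $o(\Pn(R_n(f)))$, which proves the last assertion of Theorem \ref{thm:main}.

When $f$ is the identity, the obstructions are the prime divisors of $\cX$, and we get Theorem \ref{thm:XY}.
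\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Every obstruction meets $f(\cY)$, so none is contained in $\Bp(\Lbar)$.

In case (i), we have $m=d$ and all obstructions have dimension $d-1$. Proposition \ref{prop:kappa}(ii) shows that Proposition \ref{prop:structure} applies. Proposition \ref{prop:vanishing} gives the exponent $v_\Lbar(W)$ for each obstruction $W$. The preceding proof then goes through with $v_\Lbar$ in place of $h_\Lbar$.

For (ii), note that $\Bp(\Lbar(t))\subset\Bp(\Lbar)$ when $t\geq0$. For almost every such $t$, the sequence $\kappa_n$ attached to $\Lbar(t)$ is bounded by Proposition \ref{prop:kappa}(iii), so Proposition \ref{prop:structure} applies. By Propositions \ref{prop:volume} and \ref{prop:vanishing}, each of the finitely many $W\in\Sigma_1$ satisfies $\Pn(V_n(W))=O(e^{-cn^r})$. Together with \eqref{eq:structure}, this gives $\Pn(R_n(f))=O(e^{-cn^r})$.
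\end{proof}

\end{document}
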